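\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Claim}[theorem]{Claim}
\newtheorem{Question}[theorem]{Question}

\title{The exact maximum number of minimum dominating sets in forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $\gamma$, we determine the maximum number of minimum dominating sets of a forest with domination number $\gamma$. For $\gamma\ge17$, the maximum is $5^k+3^k$ if $\gamma=2k+1$ and $11\cdot5^k+7\cdot3^k$ if $\gamma=2k+4$. We also find all extremal forests for $\gamma\ge4$. They are trees, and there is exactly one unless $\gamma=10$, when there are two.
\end{abstract}

\section{Introduction}

A set of vertices of a graph \emph{dominates} its own elements and their neighbours, and it is \emph{dominating} if it dominates every vertex. The \emph{domination number} $\gamma(F)$ of a graph $F$ is the least size of a dominating set. Dominating sets of this size are called minimum dominating sets, or \emph{$\gamma$-sets}, and $\Gamma(F)$ denotes their number.

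How large can $\Gamma(F)$ be for a forest with domination number $\gamma$? The problem goes back to Fricke, Hedetniemi, Hedetniemi and Hutson \cite{Fricke}, who asked if $2^\gamma$ is an upper bound for trees. It is not: Bie\'n (see \cite{Alvarado}) found a tree with $\gamma=4$ and $\Gamma=18$, and Edwards, MacGillivray and Nasserasr \cite{Edwards} also gave counterexamples. The latter authors proved the bound $((1+\sqrt{13})/2)^\gamma$, while Alvarado, Dantas, Mohr and Rautenbach \cite{Alvarado} proved the bound $2.4606^\gamma$. Petr, Portier and Versteegen \cite{PPV} then found the order of magnitude of the maximum. To our knowledge, their bounds are the best known.

\begin{theorem}[\cite{PPV}]\label{th:PPV}
If $F$ is a forest with domination number $\gamma$, then $\Gamma(F)\le\sqrt5^{\,\gamma}$. For each $\gamma\ge1$, some tree $T$ with domination number $\gamma$ satisfies $\Gamma(T)>\frac25\sqrt5^{\,\gamma}$.
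\end{theorem}

In this paper we solve the problem exactly. Define $M(\gamma)$ for $\gamma\le16$ by
\[
\begin{array}{c|cccccccc}
\gamma&1&2&3&4&5&6&7&8\\
M(\gamma)&2&4&8&18&40&84&176&372\\ \hline
\gamma&9&10&11&12&13&14&15&16\\
M(\gamma)&808&1696&3568&7684&17042&36362&80408&177858
\end{array}
\]
and for $\gamma\ge17$ by
\[
M(\gamma)=\begin{cases}5^k+3^k&\text{if }\gamma=2k+1,\\ 11\cdot5^k+7\cdot3^k&\text{if }\gamma=2k+4.\end{cases}
\]

\begin{theorem}\label{th:main}
For every positive integer $\gamma$, the maximum number of minimum dominating sets of a forest with domination number $\gamma$ is $M(\gamma)$, and it is attained by a tree. For $\gamma\ge4$ the extremal forest is unique up to isomorphism, except that there are exactly two for $\gamma=10$.
\end{theorem}

In particular, $M(\gamma)/\sqrt5^{\,\gamma}$ tends to $1/\sqrt5$ along the odd integers and to $11/25$ along the even integers.

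For $\gamma\ge12$ the extremal trees have the following form. Let $A$ be the path on five vertices, rooted at an end. Let $B$ be obtained from a path $yxw$, rooted at $y$, by appending two paths on two vertices to $w$. Take an edge and join one of its ends to the roots of $i$ copies of $A$ and $j$ copies of $B$, where $2i+3j=\gamma-1$. One has to choose $j$ as large as possible if $12\le\gamma\le16$, and as small as possible if $\gamma\ge17$. The complete list of extremal trees is given in Theorem~\ref{th:UB}.

Some of these trees have appeared before. Those with $j=0$ form the construction for odd $\gamma$ in \cite{PPV}, which is therefore optimal from $\gamma=17$ onwards. The configuration $B$ occurs there as a case in the proof of the upper bound. For $4\le\gamma\le7$ the extremal trees belong to a family of candidates studied in \cite{Alvarado}, and for $\gamma=4$ we recover Bie\'n's tree.

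Related problems have been studied with the order of the tree fixed instead of its domination number. Taletskii \cite{Taletskii} showed that an $n$-vertex tree has fewer than $1.4205^n$ minimum dominating sets, and Rote \cite{Rote} showed that the growth constant for minimal dominating sets is $95^{1/13}$.

Our proof draws on two ideas from this literature. As in \cite{Alvarado,PPV}, we exclude configurations from an extremal tree by comparing it with trees of smaller domination number. As in \cite{Rote}, we record partial solutions in vectors and discard vectors that lie below combinations of others. We combine these ideas with a partition of the tree into $\gamma$ stars. This leaves three coordinates and few enough cases that all of them are displayed below and can be checked by hand.

\section{Minimum dominating sets in forests}

A \emph{starred tree} is a tree with at least two vertices, together with a set of vertices, called \emph{centres}, whose closed neighbourhoods partition the vertex set. We call these neighbourhoods \emph{stars}, and the vertices other than centres \emph{ports}. Every edge between two stars joins two ports. A \emph{selection} in a union of stars is a set consisting of one vertex from each of these stars. The centres form a dominating set, and every dominating set meets every star. Hence the domination number is the number of stars, and the $\gamma$-sets are exactly the dominating selections.

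A \emph{branch} at a port $w$ of a starred tree $T$ is a component of $T-w$ that does not contain the centre adjacent to $w$. It is a union of stars, and its \emph{root} is its vertex adjacent to $w$. A \emph{bundle} is any set of branches at one port. We say that $w$ \emph{carries} the bundle of all branches at $w$, and that $w$ is \emph{bare} if this bundle is empty. A \emph{fan} is a proper subset of the ports of one star, together with the bundles they carry. The \emph{weight} of a branch, bundle or fan is the number of stars in its branches. Disjoint unions of bundles, and of fans, are written as products.

The \emph{vector} of a bundle is $(P,Q,R)$, where, among the selections in the bundle,
\begin{itemize}
\item $P$ counts those that dominate all its vertices except possibly roots;
\item $Q$ counts those that dominate all its vertices;
\item $R$ counts those that dominate all its vertices and contain at least one root.
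\end{itemize}
The empty bundle $O$ has vector $(1,1,0)$. The numbers $P$, $Q$ and $Q-R$ are multiplicative under unions of bundles. Moreover $P\ge Q>R$, the last inequality being witnessed by the set of centres.

For a set of ports of one star, carrying bundles with vectors $(P_i,Q_i,R_i)$, put
\[
U=\prod_iR_i,\qquad V=\prod_iQ_i,\qquad W=\sum_iP_i\prod_{j\ne i}R_j.
\]
The \emph{vector} of a fan is $[U,V,U+V+W]$. We write $[\Lambda]$ for the fan with a single port carrying $\Lambda$, so its vector is $[R,Q,P+Q+R]$. The empty fan $\Phi_0$ has vector $[1,1,2]$. In equations and inequalities we identify bundles and fans with their vectors.

Let $T(\Lambda_1,\dots,\Lambda_k)$ be the starred tree in which one star has exactly $k$ ports, carrying $\Lambda_1,\dots,\Lambda_k$. Distinguishing which vertex of this star is selected gives
\begin{equation}\label{eq:count}
\Gamma(T(\Lambda_1,\dots,\Lambda_k))=\prod_iQ_i+\sum_iP_i\prod_{j\ne i}R_j.
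\end{equation}
A branch is determined by the bundle $\Lambda$ attached to its root inside the branch, and the fan $\Phi$ formed by the other ports of the star of its root. We denote this branch by $\Phi\circ\Lambda$. Its weight is one more than the sum of the weights of $\Phi$ and $\Lambda$, and the same case distinction gives
\begin{equation}\label{eq:branch}
\Phi\circ\Lambda=(PU+QV+QW,\ PU+QV+RW,\ PU).
\end{equation}
By induction on the weight, $R>0$ for every non-empty bundle without bare ports.

Let $K=\Phi_0\circ O=(2,2,1)$ be the branch on two vertices, and let $\Phi_j=[K^j]$ for $j\ge1$. Then
\[
K^j=(2^j,2^j,2^j-1),\qquad \Phi_1=[1,2,5],\qquad\Phi_2=[3,4,11],\qquad\Phi_3=[7,8,23].
\]
We name seven more branches, the first two of which were described in the introduction.
\[
\begin{array}{c|lll}
\text{weight}&\\ \hline
2&A=\Phi_1\circ O=(5,3,1)\\
3&B=\Phi_2\circ O=(11,7,3)\\
4&D=\Phi_2\circ K=(22,18,6)&E=\Phi_3\circ O=(23,15,7)\\
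5&G=\Phi_2\circ K^2=(44,40,12)&H=\Phi_0\circ D=(40,40,22)&J=\Phi_3\circ K=(46,38,14)
\end{array}
\]

\begin{theorem}\label{th:UB}
Every forest $F$ with domination number $\gamma\ge1$ satisfies $\Gamma(F)\le M(\gamma)$. If $\gamma\ge4$ and equality holds, then $F$ is a tree from the following list.
\[
\begin{array}{c|l@{\qquad\qquad}c|l}
\gamma&F&\gamma&F\\ \hline
4&T(K,K^2)&12&T(AB^3)\\
5&T(K^2,K^2)&13&T(B^4)\\
6&T(K^2,K^3)&14&T(A^2B^3)\\
7&T(K^3,K^3)&15&T(AB^4)\\
8&T(K^2,DK)&16&T(B^5)\\
9&T(D^2)&2k+1\ge17&T(A^k)\\
10&T(DJ)\text{ or }T(K^2,GK^2)&2k+4\ge18&T(A^kB)\\
11&T(K^3,GK^2)&&
\end{array}
\]
\end{theorem}

\subsection{Proof of the upper bound}

We prove Theorem~\ref{th:UB} by induction on $\gamma$. A forest with $\gamma=1$ has at most two $\gamma$-sets, so let $\gamma\ge2$. Let $F$ be any forest that maximizes $\Gamma$ among forests with domination number $\gamma$; the maximum exists by Theorem~\ref{th:PPV}. We may assume that $\Gamma(F)\ge M(\gamma)$.

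We first pass from $F$ to a starred tree $T$. A series of claims then identifies $T$, and at the end we show that $F=T$. The first step uses the theorem of Meir and Moon \cite{MM} that every tree, and hence every forest, with domination number $\gamma$ has $\gamma$ vertices with pairwise disjoint closed neighbourhoods.

\begin{Claim}\label{cl:starred}
There are an induced subforest $F'$ of $F$ and a starred tree $T$ without bare ports, obtained from $F'$ by adding edges between ports, such that $F$, $F'$ and $T$ have the same $\gamma$-sets.
\end{Claim}

\begin{proof}
Choose as centres $\gamma$ vertices with disjoint closed neighbourhoods, and let $F'$ be induced by the union of these neighbourhoods. Then $\gamma(F')=\gamma$. Each $\gamma$-set of $F$ meets all these neighbourhoods, so it lies in $F'$ and is a $\gamma$-set of $F'$. No centre is isolated, since appending a leaf to it would double $\Gamma(F)$. We can therefore join the components of $F'$ by edges between ports to obtain a starred tree $T$ with $\gamma$ stars. Every $\gamma$-set of $F'$ is one of $T$, and by the maximality of $\Gamma(F)$ the three families of $\gamma$-sets coincide.

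Suppose that a star has a bare port. As $\gamma\ge2$, it also has ports that are not bare; let $U,V,W$ be the numbers associated with these. By \eqref{eq:count}, deleting the bare ports of this star changes $\Gamma$ from at most $V+U$ to $V+W$. Since $P_i>R_i$, we have $W\ge U$, with strict inequality if all $R_i$ are positive. Thus, if we delete all bare ports one star at a time, $\Gamma$ never decreases and it increases in the last step. This contradicts maximality.
\end{proof}

\begin{Claim}\label{cl:tiny}
If $\gamma\le4$, then $\Gamma(T)=M(\gamma)$. If $\gamma=4$, then $T=T(K,K^2)$.
\end{Claim}

\begin{proof}
For $\gamma=2$ the only possibility is $T(K)$, with $\Gamma=4$. For $\gamma=3$ the possibilities are $T(K^2)$ and $T(K,K)$, both with $\Gamma=8$. Let $\gamma=4$. If one star is adjacent to the other three, then $T$ is $T(K^3)$, $T(K,K^2)$ or $T(K,K,K)$, with $\Gamma=16,18,14$, respectively. Otherwise $T$ is $T(K\Psi)$ or $T(K,\Psi)$, where $\Psi$ is $A$ or $\Phi_0\circ K=(4,4,2)$, and then $\Gamma\le16$.
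\end{proof}

In the remaining claims we assume that $\gamma\ge5$. Put $q_d=M(\gamma-d)/M(\gamma)$, so that $q_0=1$. The definition of $M$ gives
\begin{align}
&q_1\le\tfrac1{2.09},\quad q_2\le\tfrac1{4.4},\quad q_3\le\tfrac1{9.3},\quad q_4\le\tfrac1{20}&&\text{for }\gamma\ge5,\label{eq:q5}\\
&q_1\le\tfrac1{2.13},\quad\text{and }q_1\le\tfrac1{2.2}\text{ unless }\gamma\in\{12,14\}&&\text{for }\gamma\ge12,\label{eq:q12}\\
&q_2\le\tfrac1{4.7},\quad q_3\le\tfrac1{10},\quad q_4\le\tfrac1{21},\quad q_5\le\tfrac1{45},\quad q_6\le\tfrac1{96}&&\text{for }\gamma\ge13.\label{eq:q13}
\end{align}
Indeed, for $\gamma\le17$ these are read off from the table and $M(17)=397186$. For $\gamma\ge18$ the closed formulae give \eqref{eq:q12}, and the other bounds follow by multiplying consecutive ratios.

Let $\Pi$ be a bundle or a fan of weight $n$. A \emph{majorant} of $\Pi$ is a combination $\sum_i\lambda_i\Pi_i$ with $\lambda_i\ge0$ whose vector is coordinatewise at least that of $\Pi$. Here the $\Pi_i$ are of the same kind as $\Pi$ and have weights $n-d_i\le n$; they need not occur in $T$. The \emph{price} of the majorant is $\sum_i\lambda_iq_{d_i}$. We call the majorant \emph{cheap} if its price is less than $1$, or if its price is $1$ and the inequality is strict in the first or second coordinate.

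\begin{Claim}\label{cl:replace}
No bundle or fan of $T$ has a cheap majorant.
\end{Claim}

\begin{proof}
We first observe that, when the rest of the tree is fixed, $\Gamma$ is a linear function of the vector of $\Pi$.

Let $\Pi$ be a bundle at $w$, and consider the selections in $T-\Pi$ that dominate all of $T-\Pi$ except possibly $w$. Suppose that $a$ of them contain $w$, that $b$ dominate $w$ without containing it, and that $c$ do not dominate $w$. Then
\[
\Gamma(T)=aP+bQ+cR.
\]
The set of centres shows that $b>0$. Also $a>0$, because every other port of the star of $w$ carries a bundle with positive third coordinate.

If $\Pi$ is a fan, let $U',V',W'$ be the numbers associated with the remaining ports of its star. By \eqref{eq:count},
\begin{equation}\label{eq:fan}
\Gamma(T)=VV'+UW'+WU'=(W'-U')U+(V'-U')V+U'(U+V+W).
\end{equation}
All three coefficients are positive, since at least one port remains and $T$ has no bare ports.

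Now let $T_i$ be the starred tree obtained by replacing $\Pi$ with $\Pi_i$. It has $\gamma-d_i$ stars. If $d_i>0$, induction gives $\Gamma(T_i)\le M(\gamma-d_i)\le q_{d_i}\Gamma(T)$, and if $d_i=0$, maximality gives $\Gamma(T_i)\le\Gamma(T)$. Hence
\[
\Gamma(T)\le\sum_i\lambda_i\Gamma(T_i)\le\Gamma(T)\sum_i\lambda_iq_{d_i}.
\]
The first inequality is strict if the majorant is strictly larger in one of the first two coordinates. So the majorant is not cheap.
\end{proof}

\begin{Claim}\label{cl:K}
In a fan of $T$ with at least two ports, no port carries the bundle $K$.
\end{Claim}

\begin{proof}
Otherwise $T$ has a fan $\Phi_1[\Lambda]=[R,2Q,P+2Q+3R]$, where $\Lambda=(P,Q,R)$. This fan has the cheap majorant $[K\Lambda]=[Q+R,2Q,2P+3Q+R]$.
\end{proof}

\begin{Claim}\label{cl:five}
Every branch, bundle and fan of $T$ of weight at most $5$ appears in the following table.
\[
\begin{array}{c|l|l|l}
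\text{weight}&\text{branches}&\text{other bundles}&\text{fans}\\ \hline
0&&O&\Phi_0\\
1&K&&\Phi_1\\
2&A&K^2&\Phi_2\\
3&B&K^3&\Phi_3\\
4&D,\ E&K^4,\ A^2,\ BK&\Phi_2^2\\
5&G,\ H,\ J&AB,\ DK&\Phi_2\Phi_3,\ [H],\ [DK]
\end{array}
\]
\end{Claim}

\begin{proof}
The vectors not yet recorded are
\begin{gather*}
A^2=(25,9,5),\quad BK=(22,14,10),\quad AB=(55,21,13),\quad DK=(44,36,24),\\
\Phi_2^2=[9,16,49],\quad\Phi_2\Phi_3=[21,32,105],\quad[H]=[22,40,102],\quad[DK]=[24,36,104].
\end{gather*}
We proceed by increasing weight. A branch has the form $\Phi\circ\Lambda$ with $\Phi$ and $\Lambda$ from earlier rows. All proper sub-bundles of a bundle must appear in earlier rows. A fan with one port is $[\Lambda]$ for a bundle $\Lambda$ from the same row. By Claim~\ref{cl:K}, a fan with several ports can only be $\Phi_2^2$ or $\Phi_2\Phi_3$. The next table lists all resulting candidates that are not in the statement. Horizontal lines separate the weights $2,3,4,5$.
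{\small
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|l|l|l}
\text{candidates}&\text{vectors}&\text{majorant}&\text{price}\\ \hline
\Phi_0\circ K&(4,4,2)&2K&2q_1\\
{[A]}&[1,3,9]&\Phi_2&1\\ \hline
\Phi_0\circ K^2,\ \Phi_0\circ A&(8,8,4),\ (8,8,5)&2K^2&2q_1\\
\Phi_1\circ K&(10,8,2)&\frac12B+\frac12K+\frac72O&\frac12+\frac12q_2+\frac72q_3\\
AK&(10,6,4)&\frac23B+\frac13K^3&1\\
{[B]}&[3,7,21]&\Phi_3&1\\ \hline
\Phi_0\circ K^3,\ \Phi_0\circ B&(16,16,8),\ (18,18,11)&2K^2+5K&2q_2+5q_3\\
\Phi_1\circ K^2,\ \Phi_1\circ A&(20,18,4),\ (17,13,5)&D&1\\
{[K^4]},\ [A^2]&[15,16,47],\ [5,9,39]&1.9\Phi_3+1.7\Phi_0&1.9q_1+1.7q_4\\
{[BK]},\ [E]&[10,14,46],\ [7,15,45]&2\Phi_3&2q_1\\
{[D]}&[6,18,46]&9.2\Phi_1&9.2q_3\\ \hline
\Phi_0\circ K^4,\ \Phi_0\circ A^2&(32,32,16),\ (34,34,25)&9K^2&9q_3\\
\Phi_0\circ BK&(36,36,22)&9K^2&9q_3\\
\Phi_0\circ E&(38,38,23)&\frac12H+\frac92K^2&\frac12+\frac92q_3\\
\Phi_1\circ K^3,\ \Phi_1\circ B&(40,38,8),\ (39,31,11)&H&1\\
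\Phi_2\circ A&(39,31,15)&H&1\\
\Phi_2^2\circ O&(49,25,9)&\frac12AB+\frac12DK&1\\
K^5&(32,32,31)&2.07K^4&2.07q_1\\
BK^2&(44,28,24)&DK&1\\
EK&(46,30,22)&\frac2{11}AB+\frac9{11}DK&1\\
{[G]},\ [J]&[12,40,96],\ [14,38,98]&[H]&1\\
{[AB]}&[13,21,89]&[H]&1
\end{array}
\]}
By \eqref{eq:q5} all these majorants are cheap, so Claim~\ref{cl:replace} excludes the candidates.
\end{proof}

\begin{Claim}\label{cl:six}
If $\gamma\ge12$, then $T$ has no branch of weight $6$.
\end{Claim}

\begin{proof}
Claim~\ref{cl:five} leaves eighteen candidates. Nine of them are
\[
\begin{array}{l|l}
\Phi_0\circ\Lambda\text{ for }\Lambda=G,H,J,DK&(84,84,44),\ (80,80,40),\ (84,84,46),\ (80,80,44)\\
\Phi_1\circ\Lambda\text{ for }\Lambda=K^4,A^2,BK,E&(80,78,16),\ (61,53,25),\ (78,70,22),\ (83,67,23)\\
\Phi_3\circ A&(83,67,35)
\end{array}
\]
and these have the majorant $2.1H$. For the other nine we use $HK=(80,80,62)$, $JK=(92,76,52)$, $B^2=(121,49,33)$ and $L=\Phi_3\circ K^2=(92,84,28)$.
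\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{l|l|l}
\text{candidates}&\text{vectors}&\text{majorant}\\ \hline
\Phi_2\circ K^3,\ L&(88,84,24),\ (92,84,28)&1.8G+0.32H\\
\Phi_0\circ AB&(76,76,55)&HK\\
\Phi_2\circ B&(89,73,33)&JK\\
\Phi_1\circ D,\ \Phi_2^2\circ K&(94,70,22),\ (98,74,18)&\frac14B^2+\frac34L\\
\Phi_2\Phi_3\circ O,\ [H]\circ O,\ [DK]\circ O&(105,53,21),\ (102,62,22),\ (104,60,24)&\frac12B^2+\frac12L
\end{array}
\]
Since $2.12q_1<1$ by \eqref{eq:q12}, all these majorants are cheap.
\end{proof}

Contracting each star of $T$ gives a tree on $\gamma$ vertices. A centroid of this tree corresponds to a star such that every branch at one of its ports has weight at most $\gamma/2$. We fix such a star and call it \emph{central}. We deal with $\gamma\ge13$ first.

\begin{Claim}\label{cl:KAB}
Let $\gamma\ge13$. Then the following hold in $T$.
\begin{enumerate}
\item[(i)] Every branch of weight at most $6$ is $K$, $A$ or $B$.
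\item[(ii)] A bundle whose branches are among $K,A,B$ is $K^m$ with $m\le4$, or $BK$, or $A^iB^j$.
\item[(iii)] A fan whose branches are among $K,A,B$ is one of $\Phi_0,\Phi_1,\Phi_2,\Phi_3$.
\end{enumerate}
\end{Claim}

\begin{proof}
Consider the following majorants.
\[
\begin{array}{l|l|l}
&\text{majorant}&\text{price}\\ \hline
D&B+3K+5O&q_1+3q_3+5q_4\\
E&0.25BK+1.5B+O&0.25+1.5q_1+q_4\\
G&B+9K+15O&q_2+9q_4+15q_5\\
J&2B+8K+8O&2q_2+8q_4+8q_5\\
B^2K=(242,98,82)&1.8B^2+3.25K^3&1.8q_1+3.25q_4\\
\Phi_2^2=[9,16,49]&4.5\Phi_2&4.5q_2\\
\Phi_2\Phi_3=[21,32,105]&9.6\Phi_2&9.6q_3\\
\Phi_3^2=[49,64,225]&20.5\Phi_2&20.5q_4
\end{array}
\]
The bounds \eqref{eq:q12} and \eqref{eq:q13} show that all prices are less than $1$, apart from the first two when $\gamma=14$. For those we check directly that
\[
17042+3\cdot3568+5\cdot1696=36226<36362,\qquad 1.5\cdot17042+1696=27259<0.75\cdot36362.
\]
So none of the eight configurations occurs. Neither does $H$, which contains the branch $D$. This proves (i). Part (ii) follows because $AK$, $BK^2$, $B^2K$ and $K^5$ do not occur.

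For (iii), we first exclude the fans $[A^iB^j]$ with $i+j\ge1$. Such a fan is $[A\Lambda]$ or $[B\Lambda]$, where $\Lambda=(P,Q,R)$ consists of copies of $A$ and $B$. We have $P\ge Q+R$: this is immediate for $O$, $A$ and $B$, and otherwise $Q\le(7/11)^2P<P/2$. Consequently,
\begin{align*}
[A\Lambda]=[Q+2R,\,3Q,\,5P+4Q+2R]&\le[2P,\,2P+2Q,\,6P+4Q]=[\Phi_0\circ K\Lambda],\\
[B\Lambda]=[3Q+4R,\,7Q,\,11P+10Q+4R]&\le[5P,\,5P+3Q,\,15P+6Q]=[\Phi_0\circ A\Lambda].
\end{align*}
Both majorants have price $1$ and are strictly larger in the second coordinate, so they are cheap. The fans $[K^4]$ and $[BK]$ were excluded in Claim~\ref{cl:five}. By (ii), each port of our fan therefore carries $K$, $K^2$ or $K^3$. Claim~\ref{cl:K} and the last three rows of the table show that the fan has at most one port.
\end{proof}

From now on let $\beta=\sqrt5$, $\theta=11/\beta^3$ and $\eta=7/\beta^3$. Then $\theta^2=0.968$, $\eta^2=0.392$ and $3/5<\eta$. Thus the bundle $A^iB^j$, of weight $m=2i+3j$, satisfies
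\begin{equation}\label{eq:AB}
P=5^i11^j=\theta^j\beta^m,\qquad Q=3^i7^j\le\eta^{i+j}\beta^m.
\end{equation}

\begin{Claim}\label{cl:half}
If $\gamma\ge13$, then every branch of $T$ of weight at most $\gamma/2$ is $K$, $A$ or $B$.
\end{Claim}

\begin{proof}
Take a counterexample of least weight $n$. By Claim~\ref{cl:KAB} we have $n\ge7$, and the branch is $\Phi_t\circ\Lambda$ with $t\le3$ and $\Lambda$ as in part (ii) of that claim. The weight of $\Lambda$ is $n-1-t\ge3$.

First suppose that $\Lambda$ is $K^3$, $B$, $K^4$ or $BK$. The possibilities with $n=7$ are
\begin{align*}
\Phi_3\circ K^3&=(184,176,56),&\Phi_3\circ B&=(189,157,77),\\
\Phi_2\circ K^4&=(176,172,48),&\Phi_2\circ BK&=(178,162,66),
\end{align*}
and they have the majorant $95K$. Those with $n=8$ are $\Phi_3\circ K^4=(368,360,112)$ and $\Phi_3\circ BK=(378,346,154)$, and they have the majorant $95K^2$. In both cases the price is $95q_6<1$, a contradiction.

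Hence $\Lambda=A^iB^j$ with $i+j\ge2$. For $t=0,1,2,3$, the pair $(U,V+W)$ of $\Phi_t$ is $(1,1)$, $(1,4)$, $(3,8)$, $(7,16)$, respectively. In each case
\[
\frac{U+0.392(V+W)}{\beta^{t+1}}<0.624\qquad\text{and}\qquad\frac{U}{\beta^{t+1}}<0.468.
\]
By \eqref{eq:branch} and \eqref{eq:AB}, the branch has the majorant $0.156\,\beta^nK^2=\beta^n(0.624,0.624,0.468)$, whose price is $0.78\,\beta^{n-2}q_{n-2}$.

Note that $\gamma\ge2n\ge14$. If $\gamma=14$, then $n=7$ and the price is at most $0.78\,\beta^5/45<1$. If $\gamma\ge15$, then $\gamma-n+2\ge10$. The definition of $M$ gives $0.98\le M(g)/\beta^{g-1}\le1.22$ for all $g\ge10$, so the price is at most $0.78\cdot1.22/0.98<1$. This contradicts Claim~\ref{cl:replace}.
\end{proof}

\begin{Claim}\label{cl:large}
If $\gamma\ge13$, then $\Gamma(T)=M(\gamma)$ and $T$ is the tree listed in Theorem~\ref{th:UB}.
\end{Claim}

\begin{proof}
By Claim~\ref{cl:half}, all branches at the central star are among $K,A,B$. If this star had two or more ports, we could split its ports into two fans. Each would have weight at most $3$ by Claim~\ref{cl:KAB}(iii), giving $\gamma\le7$. So it has a single port, and Claim~\ref{cl:KAB}(ii) yields
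\[
T=T(A^iB^j),\qquad\Gamma(T)=5^i11^j+3^i7^j,\qquad 2i+3j=\gamma-1.
\]
For fixed $\gamma$, this expression is a sum of two non-constant exponential functions of $j$, and hence strictly convex. Its maximum can therefore be attained only at the smallest admissible $j$, where $j\le1$, or at the largest, where $i\le2$. For $\gamma\le17$ the two values are
\[
\begin{array}{c|ccccc}
\gamma&13&14&15&16&17\\ \hline
j\le1&16354&36076&80312&176978&397186\\
i\le2&17042&36362&80408&177858&387634
\end{array}
\]
and the larger one is $M(\gamma)$. Let $\gamma\ge18$. The choice $j\le1$ gives $M(\gamma)>\theta\beta^{\gamma-1}$. If $i\le2$, then $j\ge5$ and $i+j\ge6$, so by \eqref{eq:AB} the value is at most $(\theta^5+\eta^6)\beta^{\gamma-1}$. As $\theta^5+\eta^6<0.983<\theta$, the claim follows.
\end{proof}

\begin{Claim}\label{cl:small}
If $5\le\gamma\le12$, then $\Gamma(T)=M(\gamma)$ and $T$ is one of the trees listed in Theorem~\ref{th:UB}.
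\end{Claim}

\begin{proof}
By Claims~\ref{cl:five} and~\ref{cl:six}, every branch at the central star is one of $K,A,B,D,E,G,H,J$. We exclude five more bundles by cheap majorants of price $1$, the vectors of whose terms can be found in Table~\ref{tab}:
\begin{gather*}
AD=(110,54,30)\le\tfrac23B^2+\tfrac13GK,\qquad AE=(115,45,29)\le B^2,\\
AG=(220,120,64)\le BD,\qquad AJ=(230,114,66)\le BD,\\
AH=(200,120,84)\le\tfrac12BD+\tfrac12GK^2.
\end{gather*}
Recall that $AK$, $EK$, $BK^2$ and $K^5$ are excluded too. So a bundle at the central star that contains $A$ has the form $A^iB^j$. Any other bundle there has at most four copies of $K$, at most one if it contains $B$, and none if it contains $E$. Table~\ref{tab} lists all bundles of weights $5$ to $10$ that obey these rules.

\begin{table}[htbp]
\centering\small
$\renewcommand{\arraystretch}{1.15}
\begin{array}{c|ll|ll|ll}
\text{weight}&\multicolumn{6}{c}{\text{bundles and their vectors }(P,Q,R)}\\ \hline
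5&AB&(55,21,13)&DK&(44,36,24)&G&(44,40,12)\\
&H&(40,40,22)&J&(46,38,14)&&\\ \hline
6&A^3&(125,27,19)&B^2&(121,49,33)&DK^2&(88,72,60)\\
&GK&(88,80,52)&HK&(80,80,62)&JK&(92,76,52)\\ \hline
7&A^2B&(275,63,47)&B^2K&(242,98,82)&BD&(242,126,78)\\
&BE&(253,105,73)&DK^3&(176,144,132)&GK^2&(176,160,132)\\
&HK^2&(160,160,142)&JK^2&(184,152,128)&&\\ \hline
8&A^4&(625,81,65)&AB^2&(605,147,115)&BDK&(484,252,204)\\
&BG&(484,280,168)&BH&(440,280,208)&BJ&(506,266,170)\\
&D^2&(484,324,180)&DE&(506,270,174)&E^2&(529,225,161)\\
&GK^3&(352,320,292)&HK^3&(320,320,302)&JK^3&(368,304,280)\\
&DK^4&(352,288,276)&&&&\\ \hline
9&A^3B&(1375,189,157)&B^3&(1331,343,279)&D^2K&(968,648,504)\\
&BGK&(968,560,448)&BHK&(880,560,488)&BJK&(1012,532,436)\\
&DG&(968,720,384)&DH&(880,720,504)&DJ&(1012,684,396)\\
&EG&(1012,600,376)&EH&(920,600,456)&EJ&(1058,570,378)\\
&GK^4&(704,640,612)&HK^4&(640,640,622)&JK^4&(736,608,584)\\ \hline
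10&A^5&(3125,243,211)&A^2B^2&(3025,441,377)&B^3K&(2662,686,622)\\
&B^2D&(2662,882,690)&B^2E&(2783,735,607)&D^2K^2&(1936,1296,1152)\\
&DGK&(1936,1440,1104)&DHK&(1760,1440,1224)&DJK&(2024,1368,1080)\\
&G^2&(1936,1600,816)&GH&(1760,1600,1096)&GJ&(2024,1520,848)\\
&H^2&(1600,1600,1276)&HJ&(1840,1520,1088)&J^2&(2116,1444,868)
\end{array}$
\caption{The possible bundles of weights $5$ to $10$ at the central star.}\label{tab}
\end{table}

\medskip\noindent\emph{Case 1: the central star has one port.}
Then $T=T(\Lambda)$ for a bundle $\Lambda$ of weight $\gamma-1$, and $\Gamma(T)=P+Q$. By Claim~\ref{cl:five} and Table~\ref{tab}, the largest values of $P+Q$ are as follows.
\[
\begin{array}{c|ccccccc}
\gamma&5&6&7&8&9&10&11\\ \hline
\max(P+Q)&40&84&170&368&808&1696&3560\\
\text{attained by}&D&G,\,J&B^2&BD&D^2&DJ&J^2
\end{array}
\]
For $\gamma=5,6$ the maximizers are branches of weight greater than $\gamma/2$, so they cannot occur at the central star. Hence for $\gamma\le11$ the inequality $\Gamma(T)\ge M(\gamma)$ forces $T=T(D^2)$ or $T=T(DJ)$, with equality.

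If $\gamma=12$, then $\Lambda$ contains no $K$, as deleting it would halve $\Gamma(T)$ and $2M(11)<M(12)$. The remaining possibilities are
\[
\begin{array}{c|cccccccc}
\Lambda&A^4B&AB^3&B^2G&B^2H&B^2J&BD^2&BDE&BE^2\\ \hline
P+Q&7442&7684&7284&6800&7428&7592&7456&7394
\end{array}
\]
and so $T=T(AB^3)$ and $\Gamma(T)=M(12)$.

\medskip\noindent\emph{Case 2: the central star has several ports, all carrying weight at most $4$.}
Each single port is a fan, so Claim~\ref{cl:five} gives $T=T(K^{p_1},\dots,K^{p_k})$ with $1\le p_i\le3$. If $k\ge3$, then all $p_i\ge2$ by Claim~\ref{cl:K}. The possible sequences $(p_i)$ and the values of \eqref{eq:count} are
\[
\begin{array}{c|l@{\qquad}c|l}
\gamma&&\gamma&\\ \hline
5&(1,3):38,\quad(2,2):40&9&(2,3,3):788,\quad(2,2,2,2):688\\
6&(2,3):84&10&(3,3,3):1688,\quad(2,2,2,3):1484\\
7&(3,3):176,\quad(2,2,2):172&11&(2,2,3,3):3208,\quad(2,2,2,2,2):2644\\
8&(2,2,3):368&12&(2,3,3,3):6948,\quad(2,2,2,2,3):5720
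\end{array}
\]
None exceeds $M(\gamma)$, and only $(2,2)$, $(2,3)$ and $(3,3)$ attain it.

\medskip\noindent\emph{Case 3: the central star has several ports, and one carries weight at least $5$.}
Let $\Lambda=(P,Q,R)$ be a heaviest bundle carried by one of them. Let $n$ be its weight, so that $5\le n\le10$, and put $S=P+Q+R$. By Table~\ref{tab}, the vector $[\Lambda]=[R,Q,S]$ is coordinatewise at most one of the following.
\[
\begin{array}{c|l@{\qquad}c|l}
n&&n&\\ \hline
5&[H]=[22,40,102],\ [DK]=[24,36,104]&8&[302,320,964],\ [180,324,988]\\
6&[HK]=[62,80,222]&9&[504,720,2120],\ [622,640,1956]\\
7&[GK^2]=[132,160,468],\ [HK^2]=[142,160,462]&10&[1276,1600,4480]
\end{array}
\]
The other ports form a fan $\Phi$ of weight $m=\gamma-1-n\le6$. If $m\le5$, then $\Phi$ is listed in Claim~\ref{cl:five}. If $m=6$, then $n=5$, so $\Phi$ has several ports and is $\Phi_3^2$ or $\Phi_2^3$ by Claims~\ref{cl:K} and~\ref{cl:five}. The fan $\Phi_2^3=[27,64,199]$ is excluded by the cheap majorant $\Phi_3^2$. The next table gives $\Gamma(T)$ according to \eqref{eq:fan}, and its maximum over the vectors above for $n=\gamma-1-m$.
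\[
\renewcommand{\arraystretch}{1.1}
\begin{array}{l|l|cccccc}
\Phi&\Gamma(T)&\gamma=7&8&9&10&11&12\\ \hline
\Phi_1&R+Q+S&164&364&764&1586&3344&7356\\
\Phi_2&R+Q+3S&&\mathbf{372}&\mathbf{808}&\mathbf{1696}&3514&7584\\
\Phi_3&R+Q+7S&&&788&\mathbf{1696}&\mathbf{3568}&7420\\
\Phi_2^2&15R+7Q+9S&&&&1548&3488&7408\\
\Phi_2\Phi_3&31R+11Q+21S&&&&&3324&7464\\
{[H]}&18R+18Q+22S&&&&&3368&7440\\
{[DK]}&20R+12Q+24S&&&&&3408&7528\\
\Phi_3^2&63R+15Q+49S&&&&&&7148
\end{array}
\]
The bold entries equal $M(\gamma)$, and all others are smaller. Since the coefficients are positive, the bold entries are attained only by
\[
T(K^2,DK),\quad T(K^2,HK),\quad T(K^2,GK^2),\quad T(K^3,HK),\quad T(K^3,GK^2).
\]
Viewed from the star containing the root of $H$, the second of these trees is $T(D^2)$ and the fourth is $T(DJ)$. So all five are on the list.
\end{proof}

It remains to return from $T$ to $F$.

\begin{proof}[Proof of Theorem~\ref{th:UB}]
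By Claims~\ref{cl:starred}, \ref{cl:tiny}, \ref{cl:large} and~\ref{cl:small}, we have $\Gamma(F)=\Gamma(T)=M(\gamma)$, which proves the upper bound. Let $\gamma\ge4$, so that $T$ is one of the listed trees. We show that $F=F'=T$.

In each listed tree, every edge $ww'$ between two stars has an end, say $w$, whose star has exactly two ports. Select the other port of that star. In the branch at $w$ with root $w'$, take a selection that contains $w'$ and dominates the branch; this is possible as $R>0$. Select the centres of all other stars. We obtain a $\gamma$-set of $T$ in which only $w'$ dominates $w$. This set also dominates $F'$, so $ww'$ is an edge of $F'$. Hence $F'=T$.

Finally, suppose that $F$ has a vertex outside $T$. Since $F$ is a forest and $T$ is connected, this vertex has at most one neighbour in $T$. Every $\gamma$-set of $T$ dominates $F$, so such a neighbour must exist and belong to every $\gamma$-set of $T$. But the set of centres avoids all ports, and by \eqref{eq:count} every centre is avoided by some $\gamma$-set, as all $R_i$ are positive. Thus $F=T$.
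\end{proof}

\subsection{Proof of the lower bound}

Together with Theorem~\ref{th:UB}, the following lemma proves Theorem~\ref{th:main}.

\begin{lemma}
For $\gamma\le3$, some path with domination number $\gamma$ has $M(\gamma)$ minimum dominating sets. For $\gamma\ge4$, each tree listed in Theorem~\ref{th:UB} has domination number $\gamma$ and $M(\gamma)$ minimum dominating sets. The two trees for $\gamma=10$ are not isomorphic.
\end{lemma}

\begin{proof}
For $\gamma\le3$ take the paths $T(O)$, $T(K)$ and $T(K,K)$ on $2$, $4$ and $7$ vertices. Each listed tree has $\gamma$ stars and hence domination number $\gamma$. Formula \eqref{eq:count} gives
\begin{align*}
\Gamma(T(K,K^2))&=8+6+4=18,&\Gamma(T(D^2))&=484+324=808,\\
\Gamma(T(K^2,K^2))&=16+12+12=40,&\Gamma(T(DJ))&=1012+684=1696,\\
\Gamma(T(K^2,K^3))&=32+28+24=84,&\Gamma(T(K^2,GK^2))&=640+528+528=1696,\\
\Gamma(T(K^3,K^3))&=64+56+56=176,&\Gamma(T(K^3,GK^2))&=1280+1056+1232=3568,\\
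\Gamma(T(K^2,DK))&=144+96+132=372,&\Gamma(T(A^iB^j))&=5^i11^j+3^i7^j.
\end{align*}
The last expression equals $M(\gamma)$ for each listed pair $(i,j)$. Finally, $T(DJ)$ has a leaf whose neighbour has degree $3$, whereas in $T(K^2,GK^2)$ every neighbour of a leaf has degree $2$.
\end{proof}

\section{Concluding remarks}

For large $\gamma$, the extremal tree has a vertex of degree about $\gamma/2$. The replacements in Claim~\ref{cl:replace} may increase degrees, so our proof does not identify the extremal trees under a degree restriction. Taletskii \cite{Taletskii} studied such a restriction for trees of given order. The corresponding question for the domination number is the following.

\begin{Question}
For fixed $\Delta\ge3$, what is the exponential growth rate in $\gamma$ of the maximum of $\Gamma(F)$ over forests $F$ with domination number $\gamma$ and maximum degree at most $\Delta$?
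\end{Question}

\begin{thebibliography}{9}

\bibitem{Alvarado}
J.~D. Alvarado, S. Dantas, E. Mohr and D. Rautenbach.
On the maximum number of minimum dominating sets in forests.
\emph{Discrete Mathematics} 342 (2019), 934--942.

\bibitem{Edwards}
M. Edwards, G. MacGillivray and S. Nasserasr.
Reconfiguring minimum dominating sets: the $\gamma$-graph of a tree.
\emph{Discussiones Mathematicae Graph Theory} 38 (2018), 703--716.

\bibitem{Fricke}
G.~H. Fricke, S.~M. Hedetniemi, S.~T. Hedetniemi and K.~R. Hutson.
$\gamma$-graphs of graphs.
\emph{Discussiones Mathematicae Graph Theory} 31 (2011), 517--531.

\bibitem{MM}
A. Meir and J.~W. Moon.
Relations between packing and covering numbers of a tree.
\emph{Pacific Journal of Mathematics} 61 (1975), 225--233.

\bibitem{PPV}
J. Petr, J. Portier and L. Versteegen.
On the number of minimum dominating sets and total dominating sets in forests.
\emph{Journal of Graph Theory} (2024). arXiv:2206.13182.

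\bibitem{Rote}
G. Rote.
Minimal dominating sets in a tree: counting, enumeration, and extremal results.
arXiv:1903.04517 (2019).

\bibitem{Taletskii}
D.~S. Taletskii.
On the number of minimum dominating sets in trees.
\emph{Mathematical Notes} 113 (2023), 552--566.

\end{thebibliography}

\end{document}
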